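\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{nonumbertheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\tO}{\widetilde{O}}

\title{Embedding and effective coherence of groups discriminated by a hyperbolic group with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finitely generated group is discriminated by a hyperbolic group $\Gamma$ if and only if it embeds into a group built from $\Gamma$ by repeatedly amalgamating virtually abelian groups over maximal elementary subgroups. This extends the embedding theorem of Kharlampovich and Myasnikov to all hyperbolic groups, and settles a case left open by Bumagin and Macdonald. When $\Gamma$ is locally quasi-convex we deduce that these groups are effectively coherent, that they can be enumerated and recognized, and that the irreducible components of an algebraic set over $\Gamma$ can be computed.
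\end{abstract}

\tableofcontents

\section{Introduction}

A group $G$ is \emph{discriminated} by a group $\Gamma$ if every finite set of non-trivial elements of $G$ is disjoint from the kernel of some homomorphism $G\to\Gamma$. Finitely generated groups with this property are called \emph{$\Gamma$-limit groups}. When $\Gamma$ is hyperbolic they are the coordinate groups of the irreducible algebraic sets over $\Gamma$, and the basic problem is to say how they are built from $\Gamma$.

In the absence of torsion this was solved by Kharlampovich and Myasnikov, first for free groups \cite{KM98} and then for a class containing all torsion-free hyperbolic groups \cite{KM12}: the $\Gamma$-limit groups are the finitely generated subgroups of iterated centralizer extensions of $\Gamma$. Much of the algorithmic theory rests on this embedding. Groves and Wilton used it to enumerate and recognize limit groups over free groups \cite{GW09}. Bumagin and Macdonald \cite{BM16} used it to show that if $\Gamma$ is torsion-free and locally quasi-convex then $\Gamma$-limit groups are \emph{effectively coherent}, meaning that a finite presentation of a subgroup can be computed from a finite generating set.

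Bumagin and Macdonald also considered groups with torsion. They proved effective coherence for the last term of any chain
\begin{equation}\label{Eqn:Chain}
\Gamma=G_{0}<G_{1}<\ldots<G_{n},\qquad G_{i+1}=G_{i}\ast_{E(g_{i})}V_{i},
\end{equation}
in which $\Gamma$ is locally quasi-convex, $V_{i}$ is virtually abelian, and $E(g_{i})$ is the maximal elementary subgroup containing a hyperbolic element $g_{i}$ of infinite order. They could not pass to $\Gamma$-limit groups, since no embedding into such a chain was known. We prove that the embedding exists for every hyperbolic group.

\begin{nonumbertheorem}
Let $\Gamma$ be a hyperbolic group, possibly with torsion.
\begin{enumerate}[(i)]
\item A finitely generated group is discriminated by $\Gamma$ if and only if it embeds into the last term of a chain (\ref{Eqn:Chain}) in which $V_{i}=\Z^{r_{i}}\rtimes E(g_{i})$. Here an element of $E(g_{i})$ acts on $\Z^{r_{i}}$ by $1$ if it fixes the two ends of $E(g_{i})$ and by $-1$ if it exchanges them (Theorem~\ref{Thm:Embedding}).
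\end{enumerate}
If $\Gamma$ is also locally quasi-convex, there are algorithms for the following problems (Theorems~\ref{Thm:Components} and~\ref{Thm:Algorithms}).
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item Given a finitely presented group, compute presentations of its maximal $\Gamma$-limit quotients.
\item Given a presentation of a $\Gamma$-limit group $G$, compute an embedding as in (i), and compute a presentation for the subgroup generated by a given finite subset of $G$.
\item Given a finitely presented group with a solution to its word problem, decide whether it is a $\Gamma$-limit group.
\item Enumerate all $\Gamma$-limit groups by finite presentations.
\end{enumerate}
\end{nonumbertheorem}

We do not give an algorithm for (i) when $\Gamma$ is not locally quasi-convex. Unlike the enumeration of \cite{BM16}, the one in (v) may repeat isomorphic groups.

The proof begins with the shortening theorem of Reinfeldt and Weidmann \cite{RW19}, which extends work of Sela \cite{Sel01,Sel09} to groups with torsion. By induction it provides a homomorphism $f$ from $G$ to a chain whose precompositions with modular automorphisms discriminate $G$. We must turn this family into a single injective map. The standard device is to replace a high power of a Dehn twist by a new letter. It goes back to Baumslag \cite{Bau62} and is used in \cite{KM98} and \cite{CG05}. Twisting a surface along two filling systems of curves is an idea from \cite{Sel01}.

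Torsion creates two obstacles. The new letter represents only those powers of a twist that act trivially on certain finite subgroups, and these need not generate a finite-index subgroup of the mapping class group. Also, an infinite group may be attached to an orbifold at a cone point, where there is nothing to twist by. Injectivity then depends on infinitely many conditions, and they can fail even when $f$ is injective on every vertex group (Remark~\ref{Rem:Torus}). Our main step is to show that one preliminary twist reduces these conditions to finitely many (Lemma~\ref{Lem:Finite}), which discrimination then allows us to meet.

We treat virtually abelian and finite subgroups in \S\ref{Section:Extensions} and orbifolds in \S\ref{Section:Bending}. The embedding theorem and the algorithms are in \S\ref{Section:Main}.

\section{Elementary extensions}\label{Section:Extensions}

Throughout, $\Gamma$ is a hyperbolic group. It is \emph{equationally Noetherian} \cite{RW19}: every system of equations in finitely many variables is equivalent over $\Gamma$ to a finite subsystem. We only use equations without coefficients, and for these the property passes to every group discriminated by $\Gamma$.

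\subsection{Chain groups}

Finite subgroups of $\Gamma$ have bounded order. We may therefore fix $N\geq 1$ such that the order of every finite subgroup divides $N$, and the $N$th powers in every infinite virtually cyclic subgroup form an infinite cyclic group.

Let $H$ be discriminated by $\Gamma$. For $g,h\in H$ of infinite order, write $g\sim h$ if $g^{N}$ and $h^{N}$ commute, and set
\[
E_{H}(g)=\{x\in H \;|\; xgx^{-1}\sim g\}.
\]
When $H=\Gamma$ this is the maximal elementary subgroup containing $g$.

\begin{lemma}\label{Lem:Elementary}
Let $H$ be discriminated by $\Gamma$ and let $g\in H$ have infinite order.
\begin{enumerate}[(i)]
\item The relation $\sim$ is an equivalence relation, and the class of $g$ is the set of elements of infinite order in $E_{H}(g)$. Every virtually abelian subgroup containing $g$ lies in $E_{H}(g)$.
\item Torsion subgroups of $H$ are finite. In particular, $E_{H}(g)\cap E_{H}(h)$ is finite if $g\not\sim h$.
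\item The $N$th powers in $E_{H}(g)$ generate a torsion-free abelian group, on which $E_{H}(g)$ acts through a homomorphism $\varepsilon:E_{H}(g)\to\{\pm1\}$. This subgroup has finite index if $E_{H}(g)$ is finitely generated.
\end{enumerate}
\end{lemma}
\begin{proof}
Every image in $\Gamma$ of a torsion subgroup has order dividing $N$, so the subgroup itself does. Thus $x\in H$ has infinite order exactly when $x^{N}\neq1$. Statement (i) and the first sentence of (iii) hold in $\Gamma$. A failure in $H$ would be expressed by finitely many equations and inequations, and would survive in $\Gamma$. In the same way the commutator subgroup of $\ker\varepsilon$ is torsion, hence finite, which gives the last statement.
\end{proof}

An \emph{elementary extension} of $H$ along $E=E_{H}(g)$ is a group
\[
H\ast_{E}(\Z^{r}\rtimes E),\qquad r\geq1,
\]
where $E$ acts on $\Z^{r}$ through $\varepsilon$. A \emph{chain group} is a group obtained from $\Gamma$ by finitely many elementary extensions, each along a virtually cyclic subgroup $E_{G_{i}}(g_{i})$. We use the notation (\ref{Eqn:Chain}) for its terms. The next lemma shows that the construction can be iterated.

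\begin{lemma}\label{Lem:Discriminated}
If $H\geq\Gamma$ is discriminated by retractions onto $\Gamma$, then so is every elementary extension of $H$.
\end{lemma}
\begin{proof}
An element outside $H$ has the form $h_{0}v_{1}h_{1}\cdots v_{k}h_{k}$ with $k\geq 1$, $0\neq v_{i}\in\Z^{r}$, and $h_{1},\ldots,h_{k-1}\in H\setminus E$. Given finitely many non-trivial elements, choose a retraction $\pi:H\to\Gamma$ which kills none of those lying in $H$, such that $\pi(g)$ has infinite order and $\pi(h_{i})\notin E_{\Gamma}(\pi(g))$ for all the interior letters $h_{i}$. Choose a homomorphism $\mu:\Z^{r}\to\Z$ that is non-zero on all the $v_{i}$, and extend $\pi$ by $v\mapsto\pi(g)^{Nq\mu(v)}$. For large $q$ the images are non-trivial, by the big powers property of hyperbolic groups \cite{Ols93}.
\end{proof}

Let $H$ be a chain group and let $E_{1},\ldots,E_{s}$ be pairwise non-conjugate subgroups of the form $E_{H}(g)$. Form $H'$ by amalgamating a group $\Z^{r_{i}}\rtimes E_{i}$ to $H$ over each $E_{i}$, and let $T'$ be the Bass--Serre tree of this star of groups. We call a vertex of $T'$ an \emph{$H$-vertex} if it is a coset of $H$, and an \emph{abelian vertex} otherwise.

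\begin{lemma}\label{Lem:Tree}
With this notation the following hold.
\begin{enumerate}[(i)]
\item Two distinct edges at an $H$-vertex have finite common stabilizer. An element of infinite order fixes at most one abelian vertex. If $x,y$ have infinite order and each fixes an abelian vertex, then these vertices coincide if and only if $x\sim y$.
\item If $x\in H$ has infinite order and is not conjugate in $H$ into any $E_{i}$, then $E_{H'}(x)=E_{H}(x)$. Every subgroup $E_{H'}(y)$ is conjugate to one of these, or is the stabilizer of an abelian vertex, or is virtually cyclic.
\item $H'$ is a chain group.
\end{enumerate}
In particular, in a chain group every $E_{H}(g)$ is finitely generated and virtually abelian.
\end{lemma}
\begin{proof}
The first statement of (i) is Lemma~\ref{Lem:Elementary}(ii). The second follows because a path between abelian vertices passes through an $H$-vertex. The third follows because commuting elements preserve each other's fixed sets, and stabilizers of abelian vertices are virtually abelian.

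We prove (ii) and (iii) for $s=1$; the general case follows by extending along one $E_{i}$ at a time. The group $E_{H'}(y)$ normalizes $\langle y^{N}\rangle$. If $y$ is hyperbolic on $T'$, this group acts on the axis with finite kernel and is virtually cyclic. If $y^{N}$ fixes an abelian vertex, it is the stabilizer of that vertex. Otherwise $y^{N}$ fixes a single vertex, which is an $H$-vertex and is fixed by $E_{H'}(y)$. This proves (ii).

For (iii) we may assume that $E_{1}$ is not virtually cyclic. By (ii) and induction along the chain for $H$, it is conjugate to some $V_{j}$, and we may assume $E_{1}=V_{j}$. Put $V_{j}'=\Z^{r_{1}}\rtimes V_{j}$ and $G_{i}'=G_{i}\ast_{V_{j}}V_{j}'$ for $i>j$. Then $G_{j+1}'$ is an elementary extension of $G_{j}$ along $E(g_{j})$. For $i>j$, statement (ii) shows that $E(g_{i})$ is unchanged in $G_{i}'$, and $G_{i+1}'=G_{i}'\ast_{E(g_{i})}V_{i}$. This chain ends in $H'$.
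\end{proof}

\subsection{Absorbing sequences of homomorphisms}

A sequence of homomorphisms $f_{n}$ defined on $G$ is \emph{discriminating} if each non-trivial element is killed by only finitely many $f_{n}$. A homomorphism $F$ from $G$ to a chain group \emph{absorbs} the sequence if $\ker F\leq\ker f_{n}$ for infinitely many $n$. We will use the following observation repeatedly. If $m_{n}$ are automorphisms, $(f_{n}\circ m_{n})$ is discriminating, and $F$ absorbs $(f_{n})$, then a subsequence of $(F\circ m_{n})$ is discriminating.

Let $G$ be the fundamental group of a finite graph of groups $\A$. For an oriented edge $e$ with origin $v$, we regard the edge group $A_{e}$ as a subgroup of the vertex group $A_{v}$. Elements of $G$ are represented by loops $a_{0}e_{1}a_{1}\cdots e_{k}a_{k}$. Sending the edges of a maximal tree to $1$, we extend any homomorphism on $G$ to all paths, and describe it by its values on vertex groups and edges.

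A \emph{local automorphism} at $v$ consists of $\sigma\in\mathrm{Aut}(A_{v})$ together with elements $g_{e}\in A_{v}$, one for each edge with origin $v$, such that $\sigma(x)=g_{e}xg_{e}^{-1}$ for $x\in A_{e}$. It acts on $G$ by applying $\sigma$ to letters from $A_{v}$, and replacing $e$ by $g_{e}e$ and $e^{-1}$ by $e^{-1}g_{e}^{-1}$. Local automorphisms at different vertices commute. If $\sigma$ is the identity and only $g_{e}$ is non-trivial, we speak of a \emph{twist} about $e$.

\begin{lemma}\label{Lem:Abelian}
Let $f:G\to H$ be a homomorphism to a chain group. Suppose that the $m_{n}$ are all local automorphisms at one vertex $v$, or all twists about one edge $e$. Suppose that $A_{v}$, respectively $A_{e}$, is finitely generated, virtually abelian, and has infinite image. Then $(f\circ m_{n})$ is absorbed.
\end{lemma}
\begin{proof}
The image in question lies in a subgroup $E=E_{H}(g)$, and so does the image of its centralizer. In the two cases put
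\[
P=\langle E,\,A_{v},\,z_{e} \;|\; x=z_{e}f(x)z_{e}^{-1},\ x\in A_{e}\rangle,
\qquad
P=\langle E,\,z_{e} \;|\; [z_{e},f(A_{e})]=1\rangle,
\]
where in the first case $e$ runs over the edges with origin $v$. Modify $f$ by inserting $z_{e}$ before each such $e$ and, in the first case, by mapping $A_{v}$ to $P$ identically. This gives a homomorphism $G\to H\ast_{E}P$. Each $f\circ m_{n}$ is obtained from it by applying a retraction $\rho_{n}:P\to E$.

Let $\Lambda\leq E$ be the free abelian subgroup of Lemma~\ref{Lem:Elementary}(iii). Since $P$ is finitely generated, we may pass to a subsequence in which all $\rho_{n}$ agree modulo $\Lambda$. Then $x\mapsto\rho_{n}(x)\rho_{1}(x)^{-1}$ is a cocycle $P\to\Lambda$ for the action $\varepsilon\circ\rho_{1}$, and it vanishes on $E$. The $\Z$-valued cocycles with these properties form a free abelian group with a finite basis $d_{1},\ldots,d_{r}$. Hence every $\rho_{n}$ factors through the homomorphism
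\[
P\to\Z^{r}\rtimes E,\qquad x\mapsto(d_{1}(x),\ldots,d_{r}(x))\,\rho_{1}(x),
\]
which is the identity on $E$. The resulting map $G\to H\ast_{E}(\Z^{r}\rtimes E)$ absorbs the sequence.
\end{proof}

\begin{lemma}\label{Lem:FiniteEdges}
Suppose that all edge groups of $\A$ are finite. Let $f_{n}:G\to\Gamma$ be homomorphisms whose restrictions to each vertex group are pairwise conjugate. Then $(f_{n})$ is absorbed.
\end{lemma}
\begin{proof}
Moving the conjugating elements onto the edges, which does not change $\ker f_{n}$, we may assume that the $f_{n}$ agree on vertex groups. Orient the edges. Then $f_{n}(e)=z_{e,n}f_{1}(e)$, where $z_{e,n}$ lies in the centralizer $Z_{e}$ of $f_{1}(A_{e})$ in $\Gamma$. After passing to a subsequence and renumbering, $z_{e,n}$ lies in any prescribed finite-index subgroup of $Z_{e}$. We prescribe it as follows.
\begin{enumerate}[(a)]
\item If $Z_{e}$ is finite, take the trivial group.
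\item If $Z_{e}$ is infinite and virtually cyclic, take $\langle g_{e}^{N}\rangle$ for some $g_{e}\in Z_{e}$ of infinite order.
\item Otherwise $Z_{e}$ normalizes a unique maximal finite subgroup $K_{e}$ of $\Gamma$, and contains an element $g_{e}$ with $E_{\Gamma}(g_{e})=K_{e}\times\langle g_{e}\rangle$ \cite{Ols93}. Note that $f_{1}(A_{e})\leq K_{e}$. Take the centralizer of $K_{e}$ in $Z_{e}$.
\end{enumerate}
Form a chain group $H_{0}$ by one elementary extension along $E(g_{e})$, with new generator $z_{e}$, for each edge of type (b). All the $f_{n}$ factor through one homomorphism from $G$ to
\[
\langle H_{0},\ z_{e} \;|\; [z_{e},K_{e}]=1\rangle,
\]
where $e$ now runs over the edges of type (c). It suffices to embed this group in a chain group, and we may add one such edge at a time. So let $H$ be any chain group and write $K=K_{e}$, $g=g_{e}$, $E=E_{H}(g)$. We embed $\langle H,z\;|\;[z,K]=1\rangle$ in $H\ast_{E}(\langle t\rangle\rtimes E)$, fixing $H$.

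Choose $h\in Z_{e}\setminus E$ centralizing $K$. The group $E\cap hEh^{-1}$ is finite and contains $K$. Some retraction onto $\Gamma$ maps it injectively into $K\times\langle g\rangle$, so it equals $K$. Send
\[
z\mapsto t\,h\,t\,h\,t^{2}.
\]
Consider the image of a reduced word $x_{0}z^{\pm1}x_{1}\cdots z^{\pm1}x_{k}$ with $k\geq1$. Between the middle letters $t^{\pm1}$ of two consecutive occurrences of $z^{\pm1}$ stands one of
\[
ht^{2}xth,\qquad h^{-1}t^{-1}xt^{-2}h^{-1},\qquad ht^{2}xt^{-2}h^{-1},\qquad h^{-1}t^{-1}xth,
\]
where $x\notin K$ in the last two. The powers of $t$ cancel only in the last two expressions, and only if $x\in E$. What remains is then $hxh^{-1}$ or $h^{-1}xh$, which is not in $E$. So the middle letters survive, and the image is non-trivial.
\end{proof}

We need one more consequence of the Noetherian property.

\begin{lemma}\label{Lem:Recurrence}
Let $F$ be a homomorphism from a finitely generated group $G$ to a chain group $H$, let $\psi\in\mathrm{Aut}(G)$, and let $W$ be a finite set disjoint from $\ker F$. Then $W$ is disjoint from $\ker(F\circ\psi^{n})$ for infinitely many $n>0$.
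\end{lemma}
\begin{proof}
Give $\mathrm{Hom}(G,H)$ the topology whose closed sets are generated by the conditions $f(w)=1$, $w\in G$. It is Noetherian \cite{BMR99}, and precomposition with $\psi$ is a homeomorphism. Let $Y_{k}$ be the closure of $\{F\circ\psi^{n}\;|\;n\geq k\}$. These sets decrease, so $Y_{k}=Y_{k+1}$ for some $k$. As $Y_{k}=Y_{0}\circ\psi^{k}$, they are all equal. Hence every open set containing $F$ contains $F\circ\psi^{n}$ for arbitrarily large $n$.
\end{proof}

\section{Bending along orbifolds}\label{Section:Bending}

Let $O$ be a compact hyperbolic $2$-orbifold with geodesic boundary and no mirrors. Its \emph{marks} are its boundary components and cone points. If there are none, we take as the only mark a point lying on no closed geodesic. The universal cover $\tO$ is a convex subset of the hyperbolic plane.

\begin{definition}
A vertex of a graph of groups is a \emph{surface vertex} if
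\begin{enumerate}[(i)]
\item its group $S$ maps with finite kernel onto $\pi_{1}(O)$, where $O$ is as above and admits a pseudo-Anosov homeomorphism, and
\item its edges correspond bijectively to the marks of $O$, each edge group being the stabilizer in $S$ of a lift of the mark.
\end{enumerate}
We call $S$ a \emph{surface group}. An automorphism of $S$, or a local automorphism at the vertex, is \emph{geometric} if it covers an automorphism of $\pi_{1}(O)$ induced by a homeomorphism.
\end{definition}

In this section $G$ is a finitely generated group with a splitting in which every edge joins a surface vertex to another kind of vertex. Let $\M$ be the group generated by the geometric local automorphisms at surface vertices. A homomorphism $f$ from $G$ to a chain group is \emph{generic} if the maps $f\circ m$, $m\in\M$, discriminate $G$. Since $\M$ acts by conjugation on the remaining vertex groups, a generic map is injective on them. Genericity is preserved by precomposing with $\M$ and by decreasing the kernel.

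\begin{theorem}\label{Thm:Surface}
If $G$ admits a generic homomorphism, then $G$ embeds in a chain group.
\end{theorem}

\begin{remark}\label{Rem:Torus}
Injectivity on vertex groups does not imply genericity. For $k\geq2$, the group $S=\langle x,y\;|\;[x,y]^{k}\rangle$ has index two in a Fuchsian group $\Gamma=\langle S,\iota\rangle$, where $\iota^{2}=[x,y]$ and $\iota$ induces the elliptic involution. The natural map $S\ast_{\langle[x,y]\rangle}\langle\iota\rangle\to\Gamma$ is injective on both factors. Since the involution is central, precomposing with mapping classes does not change its kernel.
\end{remark}

For each surface vertex fix a pseudo-Anosov map $\psi$ of $O$, with attracting geodesic lamination $\lambda$. A finitely presented group has only finitely many extensions by a given finite kernel, so after taking a power we may assume that $\psi$ comes from an element of $\M$, also denoted $\psi$.

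By a \emph{curve} we mean a two-sided simple closed curve in $O$, disjoint from the marks, which has infinite order, is not peripheral, and does not bound a M\"obius band. We use the following standard facts, obtained by applying \cite{CB88} to a finite orientable surface cover of $O$.
\begin{enumerate}[(P1)]
\item The lamination $\lambda$ has no isolated leaves, and each half-leaf crosses every curve infinitely often. Its complementary components in $\tO$ are ideal polygons and crowns. A crown contains one boundary line, and its closure contains no other lifted mark.
\item For every curve $\gamma$, every Hausdorff limit of the geodesics $\psi^{n}(\gamma)$ contains $\lambda$.
\item For every curve $\gamma$ and all large $k$, the curves $\gamma$ and $\psi^{k}(\gamma)$ \emph{fill}: every non-peripheral closed geodesic crosses one of them.
\end{enumerate}

\subsection{Bending a homomorphism}

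Take the Bass--Serre tree of $G$ and replace each surface vertex by a copy of $\tO$. Replace each edge by the cone on the corresponding lifted mark, with the other endpoint of the edge as its \emph{apex}. We obtain a simply connected $G$-space $X$.

We represent a curve by its closed geodesic, with one exception. If the curve bounds a disc containing exactly two cone points, both of order two, the geodesic degenerates to a segment, and we use the boundary of a thin neighbourhood of the segment. Let $\cc$ be a system of curves, at most one in each orbifold. The lifts of these curves to $X$ are called \emph{walls}, the corresponding geodesics are called \emph{lines}, and the components of the complement of the walls are called \emph{regions}. A line has one wall, or in the exceptional case two walls bounding a thin strip.

Let $T_{\cc}$ be the tree whose vertices are the regions and the lines, a region being joined to a line if it is bounded by one of the walls of that line. Lines have valence two or three. For a line $\ell$ let $\gamma_{\ell}$ be an element of infinite order stabilizing its walls.

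If $\ell\neq\ell'$, then no non-trivial powers of $\gamma_{\ell}$ and $\gamma_{\ell'}$ commute. This is clear when the lines lie in one copy of $\tO$. Otherwise it holds because each such power fixes only its own vertex of the Bass--Serre tree. We say that a homomorphism $f$ \emph{fuses} $\ell$ and $\ell'$ if it kills $[\gamma_{\ell}^{N},\gamma_{\ell'}^{N}]$.

\begin{lemma}\label{Lem:Bend}
Let $f:G\to H$ be a homomorphism to a chain group under which the curves of $\cc$ have infinite order. There are $H'$ and $T'$ as in Lemma~\ref{Lem:Tree}, a homomorphism $f_{\cc}:G\to H'$, and an equivariant simplicial map $T_{\cc}\to T'$ taking regions to $H$-vertices, such that:
\begin{enumerate}[(i)]
\item $\ker f_{\cc}\leq\ker f$, and on the stabilizer of each region $f_{\cc}$ is conjugate to $f$;
\item a subtree of $T_{\cc}$ embeds in $T'$ provided that $f$ fuses no two of its lines at distance two.
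\end{enumerate}
\end{lemma}
\begin{proof}
Consider the splitting of $G$ dual to the walls. It has an edge $e_{j}$ for each curve $\gamma_{j}$, and its vertex groups are stabilizers of regions. Form $H'$ by adding one generator along each conjugacy class of subgroups $E_{H}(f(\gamma_{j}))$, and let $t_{j}$ be the conjugate of the new generator that belongs to $E_{H}(f(\gamma_{j}))$. The edge group of $e_{j}$ centralizes a power of $\gamma_{j}$, so its image commutes with $t_{j}$. Define $f_{\cc}$ to agree with $f$ on vertex groups and to send $e_{j}$ to $t_{j}f(e_{j})$. Killing the new generators recovers $f$, which gives (i).

Map the region represented by a path $p$ to the vertex $f_{\cc}(p)H$, and map a line $\ell$ to the abelian vertex fixed by $f_{\cc}(\gamma_{\ell})$. Up to translation, the two sides of a wall go to $H$ and $t_{j}H$, which are distinct neighbours of this abelian vertex. In the exceptional case, if the thin strip goes to $H$, then its two sides go to $t_{j}H$ and $t_{j}^{-1}H$, because the half-turn exchanging them inverts $t_{j}$. So the map is locally injective at lines.

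By (i) and Lemma~\ref{Lem:Tree}(i), two lines adjacent to a region have the same image exactly when $f$ fuses them. A locally injective map of trees is injective, which proves (ii).
\end{proof}

We call $f_{\cc}$ the \emph{bending} of $f$ along $\cc$. Fix in each orbifold a filling pair of curves, and denote the two systems by $\alpha$ and $\beta$. A \emph{cell} is a component of the complement of all $\alpha$-walls and $\beta$-walls, in $X$ or in $\tO$. Two walls meet at most once, so a non-empty intersection of an $\alpha$-region and a $\beta$-region is a single cell. A line \emph{borders} a cell if one of its walls contains a side of the cell. There are finitely many orbits of cells, and the lines bordering a cell fall into finitely many orbits under its stabilizer.

Since the curves fill, the stabilizer in $S$ of a cell of $\tO$ contains no non-peripheral element of infinite order. Hence the cell contains at most one lifted mark. Its stabilizer is finite unless it contains a boundary line, in which case it is the stabilizer of that line. Consequently a cell of $X$ either lies in one copy of $\tO$, or contains exactly one apex and has the same stabilizer as that apex.

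\begin{lemma}\label{Lem:TwoBendings}
Let $f$ be a homomorphism from $G$ to a chain group under which the curves of $\alpha$ have infinite order. Suppose that $f$ is injective on the stabilizer of each cell of $X$, and fuses no two distinct $\alpha$-lines bordering a common cell. Then $(f_{\alpha})_{\beta}$ is injective.

If these hypotheses hold for the action of one surface group $S$ on $\tO$, then bending along the two curves of $O$ gives a homomorphism that is injective on $S$.
\end{lemma}
\begin{proof}
Let $U$ be a $\beta$-region with stabilizer $A$. The $\alpha$-regions and $\alpha$-walls meeting $U$ define an $A$-invariant subtree $Y\subseteq T_{\alpha}$. Two lines at distance two in $Y$ border a common cell, so $Y$ embeds by Lemma~\ref{Lem:Bend}(ii). An element of $A\cap\ker f_{\alpha}$ therefore fixes $Y$, stabilizes a cell, and is trivial by Lemma~\ref{Lem:Bend}(i).

Thus $f_{\alpha}$ is injective on the stabilizer of every $\beta$-region. This stabilizer contains $\gamma_{\ell}$ for each adjacent line $\ell$, so $f_{\alpha}$ fuses no two lines at distance two in $T_{\beta}$. Repeating the argument with $A=G$ and $Y=T_{\beta}$ proves the first statement. The proof for $S$ is the same.
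\end{proof}

When a cell has infinite stabilizer, Lemma~\ref{Lem:TwoBendings} imposes infinitely many conditions. The next lemma will reduce them to finitely many.

\begin{lemma}\label{Lem:Finite}
Let $F=f_{\cc}$ be a bending, let $v$ be a region, and let $\Omega$ be a subgroup of its stabilizer on which $F$ is injective. Let $\mathcal{P}$ be a finite set of geodesic paths of length three in $T_{\cc}$ starting at $v$. Call $x\in G$ \emph{admissible} if
\begin{enumerate}[(a)]
\item $x$ is hyperbolic on $T_{\cc}$,
\item the subtree spanned by $v$ and the axis of $x$ embeds in $T'$, and
\item the rays from $v$ to the two ends of the axis begin with paths in $\mathcal{P}$.
\end{enumerate}
There is a finite set $D\subseteq\Omega$ such that, whenever $x,x'$ are admissible, $b\in\Omega$, and $F(bxb^{-1})\sim F(x')$, we have $b\in D$.
\end{lemma}
\begin{proof}
The elements $F(x)$ and $F(x')$ are hyperbolic on $T'$, and $F(b)$ carries the first axis to the second. It also fixes the image of $v$. So it carries the embedded image of a path in $\mathcal{P}$ to another such image. Each of these images has an $H$-vertex in its interior, hence has finite stabilizer by Lemma~\ref{Lem:Tree}(i). This leaves finitely many possibilities for $F(b)$, independently of $x$ and $x'$.
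\end{proof}

We will need to normalize automorphisms near the boundary. Let $B\leq S$ be the stabilizer of a boundary line, and fix a central element $c\in B$ of infinite order. The set $\partial S\setminus\partial B$ is linearly ordered, and $c$ acts on it as a cocompact translation. Fix a point $\xi_{B}$ in this set. A geometric automorphism $\sigma$ that is the identity on $B$ preserves the order and commutes with $c$. We call it \emph{centred} if $\sigma(\xi_{B})$ lies between $\xi_{B}$ and $c\xi_{B}$. This can always be arranged by composing with conjugation by a power of $c$. Since every $\xi\in\partial S\setminus\partial B$ lies between two $\langle c\rangle$-translates of $\xi_{B}$,
\begin{equation}\label{Eqn:Centred}
\{\sigma(\xi)\;|\;\sigma\text{ is centred}\}\text{ is relatively compact in }\partial S\setminus\partial B.
\end{equation}

\subsection{Injectivity on surface groups}

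Fix one surface group $S$, and write $\alpha$ for the chosen curve in its orbifold $O$. A complete geodesic in $\tO$ is \emph{simple} if it crosses none of its translates. A geodesic that comes close enough to a boundary line without being asymptotic to it crosses its own translate along that line. So we can fix thin neighbourhoods of the boundary lines, called \emph{collars}, which miss the $\alpha$-lines, and such that a simple geodesic meeting a collar is asymptotic to its boundary line.

\begin{lemma}\label{Lem:Gaps}
There is $R>0$ with the following property. For every curve $\gamma$ and all sufficiently large $n$, each geodesic segment of length $R$ in $\tO$ crosses an $\alpha$-line, crosses a line of $\psi^{n}(\gamma)$, or meets a collar.
\end{lemma}
\begin{proof}
Suppose not. By (P2) we find curves $\gamma_{k}$ and exponents $n_{k}$ such that every Hausdorff limit of $\psi^{n_{k}}(\gamma_{k})$ contains $\lambda$, and segments of length $k$ that violate the conclusion for $\psi^{n_{k}}(\gamma_{k})$. Translate their midpoints into a compact set and pass to a limit. We get a complete geodesic that is not a boundary line and crosses neither $\lambda$ nor an $\alpha$-line. By (P1), one of its ends is asymptotic to a leaf of $\lambda$. It then crosses an $\alpha$-line, a contradiction.
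\end{proof}

\begin{lemma}\label{Lem:SurfaceInjective}
If $G$ admits a generic homomorphism, it admits one that is injective on every surface group.
\end{lemma}
\begin{proof}
Precomposition with $\M$ and bending preserve genericity, and they preserve injectivity on any surface group. So it suffices to treat one group $S$.

Let $f$ be generic and let $R$ be as in Lemma~\ref{Lem:Gaps}. There are finitely many $S$-orbits of pairs of distinct $\alpha$-lines at distance at most $R$ in $\tO$. Precomposing with an element of $\M$, we may assume that $f$ fuses none of these pairs and that $\alpha$ has infinite order under $f$. Let $F$ be the bending of $f$ along this one curve. It is generic.

Let $K$ be a cell of $\tO$ containing a boundary line, let $B$ be its stabilizer, and let $v$ be the region containing it. Choose representatives $\ell_{1},\ldots,\ell_{p}$ for the $B$-orbits of $\alpha$-lines bordering $K$. Fix an end $\zeta$ of the boundary line. For each end $\xi$ of each $\ell_{i}$, consider the geodesic from $\zeta$ to $\xi$. It is simple and crosses no $\alpha$-line. Indeed, it is obtained by straightening a path that spirals out from the boundary, crosses the annulus $K/B$ along an embedded arc, and spirals onto $\alpha$.

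Fix $m\in\M$, let $n$ be large, and put $\theta=\psi^{n}m$. Up to conjugation, $\theta$ acts on $S$ as a centred automorphism $\sigma$ for $B$. The line $\sigma(\ell_{i})$ and the geodesic from $\zeta$ to $\sigma(\xi)$ are simple and cross no line of $\theta(\alpha)$. The first meets no collar, and the second meets only the collar at $\zeta$. By (\ref{Eqn:Centred}), the second leaves this collar in a compact set independent of $m$ and $n$. By Lemma~\ref{Lem:Gaps}, both geodesics cross $\alpha$-lines at intervals of at most $R$, apart from the initial ray in the collar.

It follows that each $\sigma(\gamma_{\ell_{i}})$ is admissible in the sense of Lemma~\ref{Lem:Finite}, for a finite set $\mathcal{P}$ independent of $m$ and $n$. For (b), note that two lines at distance two in the subtree are crossed consecutively by $\sigma(\ell_{i})$ or by one of its two geodesics from $\zeta$, so $f$ does not fuse them. Taking $\Omega=B$, we obtain a finite set $D\subseteq B$ with the following property.
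\begin{quote}
For every $m\in\M$ and all sufficiently large $n$, if $F\circ\psi^{n}m$ fuses $b\ell_{i}$ and $\ell_{j}$, where $b\in B$, then $b\in D$.
\end{quote}

Now let $W$ be the finite set consisting of the following non-trivial elements, taken over representatives of the orbits of cells of $\tO$:
\begin{enumerate}[(1)]
\item for a cell containing a boundary line, the commutators $[b\gamma_{\ell_{i}}^{N}b^{-1},\gamma_{\ell_{j}}^{N}]$ with $b\in D$ and $b\ell_{i}\neq\ell_{j}$;
\item for a compact cell, the non-trivial elements of its stabilizer, and the commutators $[\gamma_{\ell}^{N},\gamma_{\ell'}^{N}]$ for distinct $\alpha$-lines $\ell,\ell'$ bordering it;
\item the element $\gamma_{\ell}^{N}$ for one $\alpha$-line $\ell$.
\end{enumerate}
Since $F$ is generic, there is $m\in\M$ such that $m(W)$ misses $\ker F$. By Lemma~\ref{Lem:Recurrence}, there are arbitrarily large $n$ for which $W$ misses the kernel of $F\circ\psi^{n}m$. This map is generic, so it is injective on boundary subgroups. For large $n$ it therefore satisfies the hypotheses of Lemma~\ref{Lem:TwoBendings} for $S$. Bending it twice completes the proof.
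\end{proof}

\subsection{Injectivity on the whole group}

\begin{proof}[Proof of Theorem~\ref{Thm:Surface}]
We may assume that there is a surface vertex. Let $f$ be as in Lemma~\ref{Lem:SurfaceInjective}, and choose $m_{n}\in\M$ such that $(f\circ m_{n})$ is discriminating. Every $f\circ m_{n}$ is injective on surface groups, so the conditions of Lemma~\ref{Lem:TwoBendings} hold at all cells that contain no apex. We must arrange them at the other cells.

\emph{Normalizing the sequence.} Let $e$ be an edge leaving a surface vertex with group $S$, and let $\sigma_{n}$ and $g_{e,n}$ be the data of $m_{n}$ there. The automorphism
\[
\sigma_{e,n}(x)=g_{e,n}^{-1}\sigma_{n}(x)g_{e,n}
\]
of $S$ is the identity on $A_{e}$. If $A_{e}$ is a boundary subgroup, we can make $\sigma_{e,n}$ centred by multiplying $g_{e,n}$ on the right by a central element of $A_{e}$. Thus $m_{n}=\tau_{n}m_{n}'$, where $\tau_{n}$ is a product of twists, one about each boundary edge, and all these automorphisms are centred for $m_{n}'$.

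Apply Lemma~\ref{Lem:Abelian} to one boundary edge at a time to absorb $(f\circ\tau_{n})$. The absorbing map is injective on surface groups, since each $f\circ\tau_{n}$ is. Replacing $f$ by this map and passing to a subsequence, we may assume that $m_{n}=m_{n}'$.

Choose one apex from each orbit. Let $\Omega$ be the stabilizer of one of them. Choose one edge from each $\Omega$-orbit of edges at this apex, and identify the surface group at the far end of $e$ with $S$. Up to an inner automorphism of $G$, the map $m_{n}$ is the identity on $\Omega$ and acts on this surface group as $\sigma_{e,n}$, simultaneously for all the chosen edges.

Choose representatives $\ell_{1},\ldots,\ell_{p}$ for the $\Omega$-orbits of $\alpha$-lines bordering the cell of the apex, lying in the copies of $\tO$ attached by the chosen edges. Pass to a subsequence such that, for each end $\xi$ of each $\ell_{i}$, the points $\sigma_{e,n}(\xi)$ converge in the corresponding boundary $\partial S$. By (\ref{Eqn:Centred}), the limit is not an end of the lifted mark at which $e$ is attached. Do this for all the chosen apexes.

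\emph{Choosing curves.} For each limit point, draw a geodesic ray to it from the corresponding lifted mark. Suppose that the ray crosses $\lambda$. Then it crosses infinitely many leaves, and by (P2) it crosses at least two lines of $\psi^{k}(\alpha)$ for all large $k$. If it does not cross $\lambda$, then by (P1) it is asymptotic to a leaf, and it crosses infinitely many lines of any curve.

So in each orbifold there is $k$ such that, for all $k'\geq k$, each of our finitely many rays crosses two lines of $\psi^{k'}(\alpha)$. For large $k'$ the curves $\psi^{k}(\alpha)$ and $\psi^{k'}(\alpha)$ fill. After passing to a subsequence, one of them crosses $m_{n}(\alpha)$ for all $n$. Let $\delta$ be the system of curves chosen in this way, and put $F=f_{\delta}$. The sequence $(F\circ m_{n})$ is discriminating.

\emph{Reducing to finitely many conditions.} Return to the apex with stabilizer $\Omega$, and let $v$ be the $\delta$-region containing it. We claim that for large $n$ all the elements $\sigma_{e,n}(\gamma_{\ell_{i}})$ are admissible for a single finite set $\mathcal{P}$.

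They are hyperbolic on $T_{\delta}$ because $m_{n}(\alpha)$ crosses $\delta$. The subtree spanned by $v$ and the axis involves only lines from one copy of $\tO$. It embeds in $T'$ because $f$ is injective on surface groups. Finally, the two lines crossed by the ray to $\lim\sigma_{e,n}(\xi)$ also separate the mark from $\sigma_{e,n}(\xi)$ when $n$ is large. This determines the first three edges of the ray from $v$ in $T_{\delta}$, and proves the claim.

By Lemma~\ref{Lem:Finite} there is a finite set $D\subseteq\Omega$ such that, for large $n$, the map $F\circ m_{n}$ can fuse $b\ell_{i}$ and $\ell_{j}$ only when $b\in D$. Since the sequence is discriminating, for large $n$ it fuses none of these finitely many pairs unless $b\ell_{i}=\ell_{j}$. It is also injective on $\Omega$ and on the surface groups. Hence $F\circ m_{n}$ satisfies all the hypotheses of Lemma~\ref{Lem:TwoBendings} for large $n$, and two more bendings give an embedding.
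\end{proof}

\section{Embedding, effective coherence, enumeration}\label{Section:Main}

\subsection{Shortening}

We recall the structure theory of \cite{RW19}. A vertex of a graph of groups is \emph{quadratically hanging} if its group maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold, and its edge groups have finite index in boundary subgroups. Suppose that each vertex of a graph of groups is designated as rigid, virtually abelian, or quadratically hanging. A \emph{modular automorphism} is a product of local automorphisms in which $\sigma$ is the identity at rigid vertices and is geometric at quadratically hanging vertices.

\begin{theorem}[Reinfeldt--Weidmann \cite{RW19}]\label{Thm:RW}
Virtually abelian subgroups of $\Gamma$-limit groups are finitely generated. A one-ended $\Gamma$-limit group $L$ has a splitting as above, with infinite virtually abelian edge groups, which has the following property. For any homomorphisms $\phi_{n}:L\to\Gamma$ there are modular automorphisms $m_{n}$ such that, along a subsequence, the maps $\phi_{n}\circ m_{n}$ are pairwise conjugate or all kill one non-trivial element.
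\end{theorem}

The splitting is the virtually abelian JSJ decomposition. We take it in its tree of cylinders form \cite{GL11}, so that twisting elements lie in vertex groups adjacent to the edge. Since $L$ is one-ended, every boundary component of an orbifold carries an edge.

The conclusion of the theorem holds equally for any finite-index subgroup of the group of modular automorphisms. Indeed, along a subsequence we may write $m_{n}=m_{n}'m_{0}$, with $m_{n}'$ in the subgroup and $m_{0}$ fixed.

\begin{lemma}\label{Lem:Prepare}
In Theorem~\ref{Thm:RW} we may assume that every quadratically hanging vertex is a surface vertex and that no two of them are adjacent, provided we allow finite edge groups leading to finite vertex groups.
\end{lemma}
\begin{proof}
We refine the splitting so that a finite-index subgroup of the old modular group consists, up to inner automorphisms, of modular automorphisms of the new splitting.

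First cut each orbifold along the essential curves that are parallel to those boundary components of the underlying surface which contain mirrors. The pieces containing mirrors have finite mapping class groups. Counting cone points as holes, a piece without mirrors has a finite mapping class group or admits a pseudo-Anosov map, with two exceptions. A Klein bottle with one hole has a unique non-separating two-sided curve, and we cut along it. A closed surface with three cross-caps has a unique M\"obius band with orientable complement, and we cut along its boundary. All these cuts are invariant under homeomorphisms. Declare the pieces with finite mapping class group to be rigid.

The new edge groups have finite outer automorphism groups, and only finitely many automorphisms of a finite extension induce the identity on the quotient orbifold group. So a finite-index subgroup of the modular group preserves the pieces, and acts by conjugation on the new edge groups and on the new rigid vertex groups. It consists of modular automorphisms of the refined splitting.

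Next, at each remaining quadratically hanging vertex, attach a new virtually abelian vertex for each mark. Give it and its connecting edge the stabilizer $B$ of a lift of that mark. Slide each old edge across to the vertex of its boundary component. In a finite-index subgroup, $\sigma$ acts on each $B$ as conjugation by some $g$. For an old edge $e$ with $A_{e}\leq B$, the element $g^{-1}g_{e}$ centralizes $A_{e}$ and so lies in $B$. Thus the old local automorphism is a product of new ones.
\end{proof}

\subsection{The embedding theorem}

\begin{theorem}\label{Thm:Embedding}
Let $\Gamma$ be a hyperbolic group. A finitely generated group $G$ is discriminated by $\Gamma$ if and only if it embeds into a chain group over $\Gamma$.
\end{theorem}
\begin{proof}
Subgroups of chain groups are discriminated by Lemma~\ref{Lem:Discriminated}. For the converse, note that there is no infinite sequence of proper epimorphisms between $\Gamma$-limit groups, because $\Gamma$ is equationally Noetherian. We may therefore assume the theorem for all proper $\Gamma$-limit quotients of $G$. Fix a discriminating sequence $\phi_{n}:G\to\Gamma$.

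Finite subgroups of $G$ have bounded order. By \cite{Lin83}, $G$ has a splitting $\mathbb{D}$ with finite edge groups and with finite or one-ended vertex groups. Refine each one-ended vertex by Lemma~\ref{Lem:Prepare}. Every finite subgroup of a surface group fixes a lifted mark, so the edges of $\mathbb{D}$ can be attached away from the surface vertices. Call the resulting splitting $\A$.

A finitely generated virtually abelian group has finitely many conjugacy classes of finite subgroups. Hence a finite-index subgroup of the modular group of each one-ended vertex acts by conjugation on the incident edge groups of $\mathbb{D}$. Its elements extend to products of local automorphisms of $\A$, where we take $g_{e}=1$ for edges of $\mathbb{D}$ at rigid vertices. Apply Theorem~\ref{Thm:RW} to each one-ended vertex in turn. We obtain such products $m_{n}$ for which, along a subsequence, one of the following holds.
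\begin{enumerate}[(1)]
\item All the maps $\phi_{n}\circ m_{n}$ kill a fixed non-trivial element.
\item Their restrictions to each vertex group of $\mathbb{D}$ are pairwise conjugate.
\end{enumerate}
For the finite vertex groups in (2), we use that $\Gamma$ has finitely many conjugacy classes of finite subgroups.

In case (1), pass to a subsequence along which each element of $G$ is either eventually killed or eventually not killed, and let $\overline{G}$ be the quotient by the elements of the first kind. By the Noetherian property, almost all $\phi_{n}\circ m_{n}$ factor through $\overline{G}$. So $\overline{G}$ is a proper $\Gamma$-limit quotient, and it embeds in a chain group. In case (2), Lemma~\ref{Lem:FiniteEdges} applies. In both cases some homomorphism $f$ from $G$ to a chain group absorbs $(\phi_{n}\circ m_{n})$. Along a subsequence, $(f\circ m_{n}^{-1})$ is then discriminating.

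Write $m_{n}^{-1}$ as a product of a fixed number of factors. First come local automorphisms at virtually abelian vertices, one for each vertex. Next come twists about infinite edges at rigid vertices, one for each edge. Last come the local automorphisms at surface vertices.

We remove the factors of the first two kinds from the left, one at a time. At a finite vertex, pass to a subsequence on which the factor is constant and compose it with $f$. In all other cases the relevant vertex or edge group has infinite image under $f$, since the automorphisms preserve its conjugacy class and the sequence is discriminating. So Lemma~\ref{Lem:Abelian} lets us replace $f$ by a map absorbing that factor. After each step, $f$ composed with the remaining factors is discriminating along a subsequence.

At the end only surface factors remain. Collapse the edges of $\A$ that do not meet a surface vertex. The map $f$ is generic for the collapsed splitting, and Theorem~\ref{Thm:Surface} embeds $G$ in a chain group.
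\end{proof}

By \cite{Osi06} and \cite{Dah03}, the chain group $G_{n}$ is hyperbolic relative to $V_{0},\ldots,V_{n-1}$. An amalgam of coherent groups over a virtually cyclic subgroup is coherent \cite{KS70}. This gives the following.

\begin{corollary}\label{Cor:Coherent}
For every hyperbolic group $\Gamma$, each $\Gamma$-limit group embeds in a finitely presented group that is hyperbolic relative to virtually abelian subgroups. If $\Gamma$ is coherent, then each $\Gamma$-limit group is coherent, and in particular finitely presented.
\end{corollary}

\subsection{Algorithms}

From now on $\Gamma$ is also locally quasi-convex, and is given by a finite presentation. We use three known algorithms.
\begin{enumerate}[({A}1)]
\item Given a chain (\ref{Eqn:Chain}) and a finite subset of $G_{n}$, one can compute a presentation of the subgroup it generates \cite{BM16}. The chain is specified by generators of each $E(g_{i})$, a presentation of $V_{i}$, the inclusion $E(g_{i})\to V_{i}$, and a basis of a free abelian subgroup of finite index in $V_{i}$.
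\item The existential theory of a hyperbolic group is decidable \cite{DG10}.
\item Given a finitely presented group with a solution to its word problem, and finitely many finitely generated subgroups, there is a procedure that halts if and only if the group is hyperbolic relative to these subgroups. It then outputs presentations for them \cite{DG13}.
\end{enumerate}
Chain groups have solvable word problem, being finitely presented and discriminated by $\Gamma$.

In (A1) we may ask for a presentation on the given generators, as observed in \cite{GW11}. Enumerate relations among these generators, and search for an isomorphism between a group they define and the group returned by (A1). The search succeeds. Its result is a presentation of the subgroup, because $\Gamma$-limit groups are Hopfian by the Noetherian property.

\begin{lemma}\label{Lem:EnumerateChains}
The chain groups over $\Gamma$ can be enumerated, together with the data required by (A1).
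\end{lemma}
\begin{proof}
A value of $N$ can be computed from a hyperbolicity constant \cite{Bra00}. Suppose that $G_{i}$ has been constructed. Enumerate the pairs $(g,Y)$ in which $g^{N}\neq1$ and $Y$ is a finite set containing $g$, each of whose elements conjugates $g^{N}$ to $g^{\pm N}$. Run (A3) on the subgroups $V_{0},\ldots,V_{i-1},\langle Y\rangle$.

By \cite{Osi06} and the almost malnormality of peripheral subgroups, the procedure halts exactly when $g$ is hyperbolic and $\langle Y\rangle=E_{G_{i}}(g)$. It then gives a presentation of this subgroup, hence of $\Z^{r}\rtimes E_{G_{i}}(g)$ for each $r$. A basis of $\Z^{r}$ together with $g^{N}$ is a basis of a free abelian subgroup of finite index.
\end{proof}

Let $P$ be a finitely presented group. Since $\Gamma$ is equationally Noetherian, there are finitely many $\Gamma$-limit quotients of $P$ such that every homomorphism $P\to\Gamma$ factors through one of them \cite{BMR99}. If none of these quotient maps factors through another, they are the \emph{maximal $\Gamma$-limit quotients} of $P$. They are the coordinate groups of the irreducible components of $\mathrm{Hom}(P,\Gamma)$.

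\begin{theorem}\label{Thm:Components}
There is an algorithm that, given
\begin{itemize}
\item a locally quasi-convex hyperbolic group $\Gamma$, and
\item a finitely presented group $P$,
\end{itemize}
computes finite presentations of the maximal $\Gamma$-limit quotients of $P$, together with embeddings of these quotients into chain groups.
\end{theorem}
\begin{proof}
Using Lemma~\ref{Lem:EnumerateChains}, enumerate the finite lists of homomorphisms from $P$ to chain groups. For each list, compute presentations of the images on the generators of $P$. The assertion that every homomorphism $P\to\Gamma$ factors through one of these images is a universal sentence about $\Gamma$, so it can be decided by (A2). By Theorem~\ref{Thm:Embedding}, some list passes this test.

Discard, one at a time, each member of that list which factors through another member. This is decidable, since the images have known finite presentations and solvable word problem.
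\end{proof}

\begin{theorem}\label{Thm:Algorithms}
Let $\Gamma$ be a locally quasi-convex hyperbolic group. There are algorithms that
\begin{enumerate}[(i)]
\item given a finite presentation of a $\Gamma$-limit group $G$, compute an embedding of $G$ into a chain group;
\item given such a presentation and a finite subset $Y\subset G$, compute a finite presentation of $\langle Y\rangle$ on the generators $Y$;
\item given a finitely presented group and a solution to its word problem, decide whether it is discriminated by $\Gamma$;
\item enumerate all $\Gamma$-limit groups by finite presentations.
\end{enumerate}
\end{theorem}
\begin{proof}
A $\Gamma$-limit group is its own unique maximal $\Gamma$-limit quotient, so Theorem~\ref{Thm:Components} gives (i). Statement (ii) follows from (i) and (A1).

For (iii), compute the maximal $\Gamma$-limit quotients of the given group. The group is discriminated by $\Gamma$ if and only if there is exactly one quotient and each of its finitely many relators is trivial in the given group.

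For (iv), apply (A1) to all finite subsets of all the groups listed in Lemma~\ref{Lem:EnumerateChains}. By Theorem~\ref{Thm:Embedding}, the groups obtained are exactly the $\Gamma$-limit groups.
\end{proof}

\end{document}
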